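\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Gr{\mathrm{Gr}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{Moment Maps and the Chekanov Torus in $S^2\times S^2$ and $\C P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Oakley and Usher proved that five constructions of an exotic monotone Lagrangian torus in $S^2\times S^2$ agree up to Hamiltonian isotopy, as do four constructions in $\C P^2$. We give one short proof of both theorems. Up to Hamiltonian isotopy each torus is the preimage of a circle under an $SO(3)$ moment map, and the spaces in which the tori are built can be matched by comparing a single disk in each. The argument also recovers the equalities and displaceability results of Oakley and Usher in higher dimensions.
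\end{abstract}
\maketitle

\section{Introduction}

Monotone Lagrangian tori are often constructed in an auxiliary space, such as a cotangent bundle, a disk bundle or a toric orbifold, and then transported into the manifold of interest. Comparing two constructions means keeping track of how this is done. For the Chekanov torus, Oakley and Usher \cite{OU} made the comparison by finding and verifying formulas for all of the maps involved. We show that most of these formulas can be dispensed with.

Our normalizations are those of \cite{OU}. Each factor of $S^2\times S^2\subset\R^3\times\R^3$ has area $2\pi$. The space $\C P^n$ is the reduction of the sphere $\sum|z_j|^2=2$, from which homogeneous coordinates are always taken, and $Q_n\subset\C P^n$ is the quadric $\sum z_j^2=0$. We write $\omega_\C$ for the standard area form on $\C$.

\subsection{Results in dimension four}
We consider the following tori in $S^2\times S^2$. Full definitions are in Section \ref{four}.
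\begin{itemize}
\item $T_{AF}$, the torus of \cite{AF}, transported by an embedding of the open unit disk bundle $D_1^*S^2$.
\item $T_{FOOO}$, a fiber of a toric orbifold whose singular point has been replaced by a Lagrangian $S^2$ \cite{FOOO}.
\item $T_{CS}$, the twist torus of \cite{CS}.
\item $T_{BC}$, the Biran circle bundle \cite{Bir} over an equator of the diagonal.
\item $T_{EP}=\{(v,w)\mid (v+w)\cdot e_1=0,\ v\cdot w=-1/2\}$, from \cite{EP}.
\end{itemize}
The first four have counterparts $T_{AF}^P$, $T_W$ \cite{Wu}, $T_{CS}^P$ and $T_{BC}^P$ \cite{BC} in $\C P^2$, where $\R P^2$ takes the place of $S^2$ and the conic takes the place of the diagonal.

Some of these definitions involve the choice of a symplectic embedding or gluing map. In \cite{OU} the choices are made by explicit formulas, each equivariant under the rotation group. \emph{Throughout this paper we allow arbitrary equivariant choices}, and we prove along the way that they exist. The statements below therefore contain \cite[Theorems 1.1--1.4]{OU}.

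\begin{theorem}\label{mains2}
The tori $T_{AF}$, $T_{FOOO}$, $T_{CS}$, $T_{BC}$ and $T_{EP}$ lie in a single Hamiltonian isotopy class in $S^2\times S^2$.\footnote{We construct symplectomorphisms from the manifolds containing $T_{FOOO}$ and $T_W$ to $S^2\times S^2$ and $\C P^2$. Any others would give the same result. Indeed, by \cite[0.3.C]{Gr} all symplectomorphisms of $\C P^2$ are Hamiltonian, and those of $S^2\times S^2$ are Hamiltonian up to the exchange of factors, which preserves $T_{EP}$.}
\end{theorem}

\begin{theorem}\label{maincp}
Each of $T_{AF}^P$, $T_W$, $T_{CS}^P$ and $T_{BC}^P$ is Hamiltonian isotopic in $\C P^2$ to
\[ L_{0,1}^P=\left\{[z_0:z_1:z_2]\ \middle|\ \Big|\sum z_j^2\Big|=\tfrac{4\sqrt2}{3},\ \im(\bar z_1z_2)=0\right\}. \]
\end{theorem}

The equivalence of the twist torus with the circle bundle is due in both cases to Gadbled \cite{Ga}, and the full statements are due to \cite{OU}. Adaloglou and Hauber \cite{AH} have recently announced a classification of all monotone tori in $\C P^2$ using holomorphic curves. We make no use of it.

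\subsection{Results in higher dimensions}
Let $0\le k\le m$, $m\ge1$ and $n=k+m+1$. Oakley and Usher obtain Lagrangian submanifolds $L_{k,m}^Q\subset Q_{n+1}$ and $L_{k,m}^P\subset\C P^n$ from the geodesics joining $S^k$ to $S^m$ in $S^n$. They also form circle bundles $(\mathbb S_{k,m})^Q$ and $(\mathbb S_{k,m})^P$ over a Lagrangian $\mathbb S_{k,m}\subset Q_n$. We recall these in Section \ref{high}.

\begin{theorem}\label{mainhigh}
For all such $k$ and $m$, $L_{k,m}^Q=(\mathbb S_{k,m})^Q$ and $L_{k,m}^P=(\mathbb S_{k,m})^P$.
\end{theorem}

\begin{theorem}\label{maindisp}
The submanifold $L_{0,m}^Q$ is displaceable when $m\ge2$, and $L_{k,m}^P$ is displaceable when $k+m\ge3$.
\end{theorem}

\subsection{Outline of the paper and additional remarks}
Section \ref{moment} contains three elementary lemmas. Section \ref{four} proves Theorems \ref{mains2} and \ref{maincp} together, and Section \ref{high} proves the other two.

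The proof rests on one observation. The toric orbifold minus its singular point, Biran's disk bundle, and the ambient manifold minus its Lagrangian $S^2$ or $\R P^2$ all have the same disk as the preimage of a ray under the moment map. This disk determines the space. That fact replaces the quaternionic maps of \cite[Lemmas 2.2 and 3.4]{OU}, the three disk bundle embeddings of \cite[Section 4]{OU}, and the area computation of \cite[Lemma 3.5]{OU}.

The tools are not new. Equivariance and the norm of the moment map already guide the constructions in \cite{OU}, and our formulas for the cotangent bundle embeddings are theirs. We verify those formulas by the criterion of Bimmermann \cite[Lemma 2.1]{Bim}, who used it for the same purpose. Cross-sections come from Guillemin and Sternberg \cite[Theorem 26.7]{GS}, and Lemma \ref{disk} is an easy case of the kind of classification carried out by Iglesias \cite{Ig}. For the twist torus we follow Gadbled \cite{Ga}, who conjugated the circle actions and recognized the half-disk of \cite{CS} as a fiber of Biran's bundle. Displacement by moving a curve in a disk is the method of \cite{OU}. Brendel and Piccirilli \cite{BP} have recast it, and the submanifolds of Section \ref{high}, in terms of symplectic reduction.

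\section{Moment maps and cross-sections}\label{moment}

Let $G=SO(n+1)$ with $n\ge2$. Identify $\mathfrak g^*$ with $\Lambda^2\R^{n+1}$ by $\langle x\wedge y,a\rangle=ax\cdot y$. The bivectors $x\wedge y$ with $x,y$ orthonormal have norm one and form an orbit $\Gr$, the Grassmannian of oriented planes. Only $n=2$ is needed for Theorems \ref{mains2} and \ref{maincp}. In that case we read $\mathfrak g^*$ as $\R^3$, $\wedge$ as the cross product, and $\Gr$ as the unit sphere.

A \emph{$G$-space} is a symplectic manifold with a $G$-action and an equivariant moment map, always denoted by $\mu$. Our convention is $\iota_{X_a}\omega=d\langle\mu,a\rangle$, where $X_a$ is the vector field generated by $a\in\mathfrak g$. For example,
\[ T^*S^n=\{(p,q)\mid |q|=1,\ p\cdot q=0\} \quad\text{and}\quad T^*\R P^n=T^*S^n/\pm1, \]
with the form $d(p\cdot dq)$, have $\mu=p\wedge q$ and $|\mu|=|p|$.

\begin{lemma}\label{mu}
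Let $f\co(X,\omega)\to(X',\omega')$ be a smooth equivariant map of $G$-spaces. If $f^*\omega'=\omega$, then $\mu\circ f=\mu$. The converse holds if the orbits of codimension one are dense in $X$.
\end{lemma}

\begin{proof}
For each $a\in\mathfrak g$ we have $\iota_{X_a}(f^*\omega'-\omega)=d\langle\mu\circ f-\mu,a\rangle$. If $f^*\omega'=\omega$, then $\mu\circ f-\mu$ is locally constant and equivariant. Its values are then fixed by $G$, so they are zero. If $\mu\circ f=\mu$, then the kernel of $f^*\omega'-\omega$ contains the tangent spaces to the orbits, and a skew form whose kernel contains a hyperplane vanishes.
\end{proof}

Fix $\xi\in\Gr$, with stabilizer $K\cong SO(2)\times SO(n-1)$, and let $X$ be a $G$-space on which $\mu$ takes values in $\R_{>0}\Gr$. The map $\mu/|\mu|\co X\to\Gr=G/K$ is equivariant, hence a submersion. Its fiber
\[ Y=\mu^{-1}(\R_{>0}\,\xi) \]
is called the \emph{cross-section}, and $(g,y)\mapsto gy$ induces a diffeomorphism $G\times_KY\to X$. We say that $X$ has \emph{disk type $\tau$} if $Y$ can be identified with $D_\tau=\{\zeta\in\C\mid\pi|\zeta|^2<\tau\}$ in such a way that
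\begin{equation}\label{type}
\omega|_Y=\omega_\C\qquad\text{and}\qquad|\mu|=1-\pi|\zeta|^2/\tau .
\end{equation}
By equivariance this condition does not depend on $\xi$. For $0<r<1$, the circle $C_r=Y\cap\{|\mu|=r\}$ then encloses area $\tau(1-r)$.

\begin{lemma}\label{disk}
Let $X$ and $X'$ have disk type $\tau$. Then their level sets $\{|\mu|=r\}$ are single orbits, and there is an equivariant symplectomorphism $X\to X'$. Given $0<\ep\le1$ and an equivariant symplectomorphism $f$ between the subsets $\{|\mu|<\ep\}$ of $X$ and $X'$, it can be chosen to agree with $f$ on $\{|\mu|<\ep/2\}$.
\end{lemma}

\begin{proof}
For $a\in\mathfrak k$ the field $X_a$ is tangent to $Y$, and so it is the Hamiltonian vector field on $Y$ of $\langle\xi,a\rangle(1-\pi|\zeta|^2/\tau)$. Thus the connected group $K$ acts in the same way on both cross-sections, through the full group of rotations of $D_\tau$. This proves the first claim, and shows that the $G$-orbits through points $\zeta\ne0$ have codimension one.

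For any smooth $h\co(0,1]\to\R$, the map
\begin{equation}\label{twist}
\zeta\mapsto e^{ih(|\mu|)}\zeta
\end{equation}
is a $K$-equivariant diffeomorphism $Y\to Y'$ preserving $\mu$. It induces a $G$-equivariant diffeomorphism $G\times_KY\to G\times_KY'$ preserving $\mu$, which is symplectic by Lemma \ref{mu}. Taking $h=0$ proves the second claim.

Finally, $f$ preserves $\mu$ by Lemma \ref{mu}. So it restricts to a self-map of the annulus $\{|\mu|<\ep\}\subset D_\tau$ that preserves $|\zeta|$ and commutes with rotations. Such a map has the form \eqref{twist} with $h$ defined on $(0,\ep)$. Multiply $h$ by a cutoff function equal to $1$ on $(0,\ep/2]$ and to $0$ near $\ep$, and extend it by zero.
\end{proof}

Our first example is Biran's disk bundle \cite{B}. Let $\Sigma$ be a $G$-space that $\mu$ maps diffeomorphically onto $\Gr$. Let $\pi_P\co P\to\Sigma$ be a $G$-equivariant principal circle bundle with an invariant connection form $\beta$, having integral $1$ on the fibers and satisfying $-\tau\,d\beta=\pi_P^*\omega_\Sigma$. In the applications, as in \cite[Section 4]{OU}, $P$ is the manifold of orthonormal pairs in $\R^{n+1}$ if $\tau=2\pi$, and its quotient by $\pm1$ if $\tau=\pi$. The disk bundle is $\mathcal D=P\times_{S^1}D_\tau$, with the symplectic form induced by
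\[ d\big((\pi|\zeta|^2-\tau)\beta\big)+\omega_\C . \]
Cartan's formula gives $\langle\mu,a\rangle=(\tau-\pi|\zeta|^2)\beta(X_a)$. At $\zeta=0$ this is the moment map of $\Sigma$, by Lemma \ref{mu}. Hence
\begin{equation}\label{biran}
\mu([w,\zeta])=(1-\pi|\zeta|^2/\tau)\,\mu(\pi_P(w)).
\end{equation}
The cross-section is therefore a fiber, and $\mathcal D$ has disk type $\tau$.

The last lemma is standard, and is our source of Hamiltonian isotopies.

\begin{lemma}\label{curves}
Let $Z$ be a closed manifold, $Y$ an open disk with an area form, and $(M,\omega)$ a symplectic manifold of dimension $2(\dim Z+1)$. Let $\Phi\co Z\times Y\to M$ be an injective immersion such that $\Phi^*\omega$ is the pullback of the area form of $Y$. If two embedded circles $C,C'\subset Y$ enclose equal areas, then $\Phi(Z\times C)$ and $\Phi(Z\times C')$ are Hamiltonian isotopic.
\end{lemma}

\begin{proof}
By Moser's argument some Hamiltonian isotopy $h_t$ of $Y$, generated by $H_t$, takes $C$ to $C'$. The Lagrangian embeddings $\Phi_t(z,y)=\Phi(z,h_t(y))$ of $Z\times C$ satisfy $\omega(\partial_t\Phi_t,d\Phi_t(\cdot))=d(H_t\circ h_t)$, so they form an exact Lagrangian isotopy. An exact Lagrangian isotopy of a closed manifold extends to an ambient Hamiltonian isotopy \cite[Exercise 6.1.A]{P}.
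\end{proof}

\section{Lagrangian submanifolds of $S^2\times S^2$ and $\C P^2$}\label{four}

\subsection{The ambient manifolds}
Let $M$ be $S^2\times S^2$, with the diagonal action of $SO(3)$, or $\C P^n$, with the standard action of $SO(n+1)$. The moment maps are
\[ \mu(v,w)=\tfrac12(v+w),\qquad \mu([x+iy])=x\wedge y\quad(x,y\in\R^{n+1}), \]
and they satisfy, respectively,
\begin{equation}\label{norms}
2|\mu|^2=1+v\cdot w,\qquad 4|\mu|^2=4-\Big|\sum z_j^2\Big|^2 .
\end{equation}
Thus $N=\mu^{-1}(0)$ is the antidiagonal sphere or $\R P^n$, and $\Sigma=\{|\mu|=1\}$ is the diagonal or $Q_n$. Points of $Q_n$ are represented by orthonormal pairs $x,y$, so in both cases $\mu$ identifies $\Sigma$ with $\Gr$. Put $\tau=2\pi$ for $S^2\times S^2$ and $\tau=\pi$ for $\C P^n$.

\begin{prop}\label{ambient}
There is an equivariant symplectomorphism $\Psi\co D_1^*N\to M\setminus\Sigma$, and $M\setminus N$ has disk type $\tau$.
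\end{prop}

\begin{proof}
With $s=\sqrt{1-|p|^2}$, define in the two cases
\[ \Psi(p,q)=(p\times q+sq,\ p\times q-sq),\qquad
\Psi(\pm(p,q))=\Big[\frac{p}{\sqrt{1+s}}+i\sqrt{1+s}\,q\Big]. \]
These maps are equivariant and visibly preserve $\mu$, so they are symplectic by Lemma \ref{mu}. The first has inverse $q=(v-w)/|v-w|$, $p=q\times\mu(v,w)$. For the second, a point outside $Q_n$ has a representative $x+iy$, unique up to sign, with $\sum z_j^2<0$, that is, with $x\perp y$ and $|x|<|y|$. The inverse is then $(p,q)=\pm(|y|x,\,y/|y|)$.

Now take $\xi=e_1\wedge e_2$, which is $e_3$ when $n=2$, and let $\rho=\diag(-1,-1,1)$. The cross-sections are
\begin{equation}\label{Y}
Y=\{(v,\rho v)\mid v_3>0\},\qquad Y=\{[z_0:z_1:0:\cdots:0]\mid\im(\bar z_0z_1)>0\},
\end{equation}
and on them $|\mu|$ equals $v_3$ and $\im(\bar z_0z_1)$, respectively. In both cases $Y$ is an open hemisphere of a round sphere of area $2\tau$, and $|\mu|$ is the height function with maximum $1$. By Archimedes' theorem the cap above height $r$ has area $\tau(1-r)$, so equal-area polar coordinates about the pole give \eqref{type}.
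\end{proof}

By Lemma \ref{disk}, there is also an equivariant symplectomorphism $\mathcal D\to M\setminus N$. The next statement shows that we need no formula for it.

\begin{cor}\label{transport}
Let $f\co X\to M$ be an equivariant symplectic map of $G$-spaces, and let $r\in(0,1)$ be a value of $|\mu|$ on $X$. Then $f(\mu^{-1}(B))=\mu^{-1}(B)$ for every $B\subset r\Gr$.
\end{cor}

\begin{proof}
We have $\mu\circ f=\mu$. The image of $f$ meets the orbit $\{|\mu|=r\}\subset M$, and therefore contains it.
\end{proof}

\subsection{The equivalences}
For the rest of this section $n=2$. Set $\nu=2$ for $S^2\times S^2$ and $\nu=4$ for $\C P^2$, so that $\tau=4\pi/\nu$. Let $c=2/(\nu+2)$, which is $1/2$ or $1/3$, and note that
\begin{equation}\label{c}
\tau(1-c)=2\pi c .
\end{equation}
Write $R_t$ for the rotation about $e_1$ through the angle $t$, and $\mu_1=\mu\cdot e_1$ for its Hamiltonian. Let $E\subset S^2$ be the great circle orthogonal to $e_1$. We compare every torus with
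\[ T=\mu^{-1}(cE)=\{\mu_1=0,\ |\mu|=c\}\subset M. \]

The torus $T_{AF}$ or $T_{AF}^P$ is the image of $\{(p\times q)\cdot e_1=0,\ |p|=c\}$ under an equivariant symplectic embedding $D_1^*N\to M$. The torus $T_{BC}$ or $T_{BC}^P$ is the image, under an equivariant symplectic embedding $\mathcal D\to M$, of the circle bundle $|\zeta|^2=2c$ over the equator $\Sigma\cap\mu^{-1}(E)$.

\begin{prop}\label{equal}
In $S^2\times S^2$ we have $T_{EP}=T_{AF}=T_{BC}=T$, and in $\C P^2$ we have $L_{0,1}^P=T_{AF}^P=T_{BC}^P=T$.
\end{prop}

\begin{proof}
For $T_{EP}$ and $L_{0,1}^P$ use \eqref{norms}, together with $\mu_1=\im(\bar z_1z_2)$ on $\C P^2$. The torus in $D_1^*N$ is $\mu^{-1}(cE)$ by definition, and the torus in $\mathcal D$ is $\mu^{-1}(cE)$ by \eqref{biran} and \eqref{c}. Now apply Corollary \ref{transport}.
\end{proof}

The toric orbifolds of \cite{FOOO} and \cite{Wu} are the weighted projective planes
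\[ F_\nu=\{z\in\C^3\mid|z_1|^2+|z_2|^2+\nu|z_3|^2=4\}/S^1, \]
where the circle acts with weights $(1,1,\nu)$. The toric moment map $\frac12(|z_1|^2,|z_3|^2)$ has as image the triangle with vertices $(0,0)$, $(2,0)$, $(0,2/\nu)$, and the only singular point is the point $o$ with $z_1=z_2=0$. (These data determine the toric orbifold \cite{LT}.)

The group $SU(2)$ acts on $(z_1,z_2)$, and $-1$ acts trivially on $F_\nu$ because $\nu$ is even. Identify $SU(2)/\pm1$ with $SO(3)$ so that $\diag(e^{-it/2},e^{it/2})$ corresponds to $R_t$. Then
\begin{equation}\label{orb}
\mu_1=\tfrac14(|z_1|^2-|z_2|^2),\qquad|\mu|=\tfrac14(|z_1|^2+|z_2|^2),
\end{equation}
where the second formula is obtained by maximizing the first over an orbit.

To remove the singularity, choose $0<\ep\le1$ and an equivariant symplectomorphism $\varphi$ from $\{0<|\mu|<\ep\}\subset F_\nu$ onto $D_\ep^*N\setminus N$, and set
\[ \hat F_\nu=(F_\nu\setminus\{o\})\cup_\varphi D_\ep^*N. \]
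The quaternionic gluing maps of \cite{OU} are of this kind, with $SU(2)$ acting by right multiplication on $z_1+z_2j$. The torus $T_{FOOO}$ or $T_W$ is the toric fiber over $(c,c)$, regarded as a subset of $\hat F_\nu$.

\begin{prop}\label{toric}
Such maps $\varphi$ exist. For each of them there is a symplectomorphism $\hat F_\nu\to M$ taking the fiber over $(c,c)$ to $T$.
\end{prop}

\begin{proof}
By \eqref{orb}, the cross-section of $F_\nu\setminus\{o\}$ over $\xi=e_1$ is given by $z_2=0$. It is parametrized by
\[ \zeta\mapsto\big[\sqrt{4-\nu|\zeta|^2}:0:\zeta\big],\qquad\zeta\in D_\tau . \]
The first coordinate is real, so the symplectic form pulls back to $\omega_\C$. Moreover $|\mu|=1-\nu|\zeta|^2/4=1-\pi|\zeta|^2/\tau$. Thus $F_\nu\setminus\{o\}$ has disk type $\tau$, and by Lemma \ref{disk} there is an equivariant symplectomorphism $f\co F_\nu\setminus\{o\}\to M\setminus N$. Restricting $\Psi^{-1}\circ f$ gives one choice of $\varphi$.

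For an arbitrary $\varphi$, the same lemma lets us choose $f$ equal to $\Psi\circ\varphi$ on $\{|\mu|<\ep/2\}$. Then $f$ and $\Psi|_{D_{\ep/2}^*N}$ fit together to give a symplectomorphism $\hat F_\nu\to M$. By \eqref{orb} the toric moment map is $\big(|\mu|+\mu_1,\ \frac2\nu(1-|\mu|)\big)$, so by \eqref{c} its fiber over $(c,c)$ is $\{\mu_1=0,\ |\mu|=c\}$. Since $f$ preserves $\mu$, it takes this fiber to $T$.
\end{proof}

It remains to treat the twist tori. The standard symplectic embeddings of the bidisk into $S^2\times S^2$ and of the ball into $\C P^2$ are
\[ \iota(z_1,z_2)=(\psi(z_1),\psi(z_2)),\qquad
\iota(z_1,z_2)=\big[\sqrt{2-|z_1|^2-|z_2|^2}:z_1:z_2\big], \]
where $\psi(z)=(1-|z|^2,\sqrt{2-|z|^2}\,z)\in\R\times\C=\R^3$. Let $\mathbb H$ be the open upper half-disk of radius $\sqrt2$ in the first case and of radius $1$ in the second. The torus $T_{CS}$ or $T_{CS}^P$ is
\[ \{\iota(e^{it}z,e^{-it}z)\mid z\in\Gamma,\ t\in\R\}, \]
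where $\Gamma\subset\mathbb H$ is any embedded circle enclosing area $\pi c$.

\begin{prop}\label{cs}
This torus is Hamiltonian isotopic to $T$.
\end{prop}

\begin{proof}
In the two cases put
\[ A(v,w)=(v,\rho w),\qquad
A[z_0:z_1:z_2]=\Big[z_0:\frac{z_1+z_2}{\sqrt2}:\frac{z_1-z_2}{i\sqrt2}\Big]. \]
These maps are Hamiltonian, since they come from $SO(3)\times SO(3)$ and $U(3)$. The map $j(z)=A\iota(z,z)$ satisfies $j^*\omega=2\omega_\C$, and is given by
\[ j(z)=(\psi(z),\rho\psi(z)),\qquad j(z)=\big[\sqrt{2-2|z|^2}:\sqrt2\,z:0\big]. \]
Comparison with \eqref{Y} shows that $j$ is a diffeomorphism from $\mathbb H$ onto the cross-section $Y$. Also $A\iota(e^{it}z,e^{-it}z)=R_tj(z)$. This follows from $\rho R_{-t}=R_t\rho$ in the first case and from Euler's formula in the second.

Define $\Phi\co S^1\times Y\to M$ by $\Phi(t,y)=R_ty$. Then $A$ takes the twist torus to $\Phi(S^1\times j(\Gamma))$, while $T=\Phi(S^1\times C_c)$. The map $\Phi$ is an injective immersion, because the direction $R_te_3$ of $\mu\circ\Phi$ recovers $t$. Since $\mu_1\circ\Phi=0$, we have $\iota_{\partial_t}\Phi^*\omega=0$, so $\Phi^*\omega$ is the pullback of $\omega|_Y$. The circles $j(\Gamma)$ and $C_c$ enclose areas $2\pi c$ and $\tau(1-c)$, which agree by \eqref{c}. Lemma \ref{curves} finishes the proof.
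\end{proof}

Propositions \ref{equal}, \ref{toric} and \ref{cs} prove Theorems \ref{mains2} and \ref{maincp}.

\section{Lagrangian submanifolds of quadrics and of $\C P^n$}\label{high}

Let $G$ act on the last $n+1$ coordinates of $Q_{n+1}$, so that $\mu([z_0:x+iy])=x\wedge y$. Proposition \ref{ambient}, and with it Corollary \ref{transport}, also holds for $M=Q_{n+1}$, with $N\cong S^n$, $\Sigma=\{z_0=0\}=Q_n$ and $\tau=2\pi$. Indeed, for $z_0>0$ the equations of $M$ read $x\perp y$, $|y|=1$ and $z_0^2=1-|x|^2$. Hence $\Psi(p,q)=[\sqrt{1-|p|^2}:p+iq]$ is an equivariant bijection onto $M\setminus\Sigma$ preserving $\mu$, and Lemma \ref{mu} applies. The cross-section is the subset $\im(\bar z_1z_2)>0$ of the conic $Q_2$. The moment map of $\C P^2$ identifies this conic, which has area $4\pi$, with a round sphere on which $\im(\bar z_1z_2)$ is a height function. So the cross-section is again a hemisphere, of area $2\pi$.

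Now let $M$ be $Q_{n+1}$ or $\C P^n$. Split $\R^{n+1}=\R^{k+1}\oplus\R^{m+1}$, and let $x$ and $y$ range over the unit spheres $S^k$ and $S^m$ of the summands. Following \cite{OU}, put
\begin{align*}
\mathcal P_{k,m}^r&=\{(r(-x\sin\theta+y\cos\theta),\ x\cos\theta+y\sin\theta)\mid\theta\in\R,\ x\in S^k,\ y\in S^m\},\\
\mathbb S_{k,m}&=\{[ix+y]\mid x\in S^k,\ y\in S^m\}\subset Q_n .
\end{align*}
For $\C P^n$ we replace $\mathcal P_{k,m}^r\subset T^*S^n$ by its image in $T^*\R P^n$. The monotone members of these families occur at
\begin{equation}\label{r}
r=1-\frac1n\quad\text{for }Q_{n+1},\qquad r=1-\frac2{n+1}\quad\text{for }\C P^n,
\end{equation}
although we use only the values and not monotonicity itself. For these $r$, the submanifolds $L_{k,m}^Q$ and $L_{k,m}^P$ are the images of $\mathcal P_{k,m}^r$ under an equivariant symplectic embedding $D_1^*N\to M$. Likewise $(\mathbb S_{k,m})^Q$ and $(\mathbb S_{k,m})^P$ are the images of the circle bundle $\pi|\zeta|^2=\tau(1-r)$ over $\mathbb S_{k,m}$ under an equivariant symplectic embedding $\mathcal D\to M$.

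\begin{proof}[Proof of Theorem \ref{mainhigh}]
Let $O=\{x\wedge y\mid x\in S^k,\ y\in S^m\}$, and note that $O=-O$. A point $(p,q)\in T^*S^n$ satisfies $p\wedge q=r\,y\wedge x$ exactly when $(p/r,q)$ is obtained from $(y,x)$ by a rotation of their plane. Thus $\mathcal P_{k,m}^r=\mu^{-1}(rO)$. Since $\mathbb S_{k,m}=\Sigma\cap\mu^{-1}(O)$, the circle bundle is $\mu^{-1}(rO)\subset\mathcal D$ by \eqref{biran}. By Corollary \ref{transport}, both images equal $\mu^{-1}(rO)\subset M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maindisp}]
By \eqref{r}, the hypotheses say that $r>1/2$. Let $Y$ be the hemisphere $\im(\bar ab)>0$, taken in $\C P^1=\{[a:b]\}$ when $M=\C P^n$ and in the conic $\{[z_0:a:b]\mid z_0^2+a^2+b^2=0\}$ when $M=Q_{n+1}$. In the first case let $Z=(S^k\times S^m)/\pm1$. In the second case $k=0$, and we let $Z=\{e_1\}\times S^m$. Either way, $(x,y)\mapsto x\wedge y$ is a diffeomorphism $Z\to O$. Define $\Phi\co Z\times Y\to M$ by
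\[ \Phi(x,y,[a:b])=[ax+by],\qquad\Phi(x,y,[z_0:a:b])=[z_0:ax+by]. \]
Then $\mu\circ\Phi=\im(\bar ab)\,x\wedge y$, and $\Phi(x,y,\cdot)$ parametrizes the cross-section over $x\wedge y$. Hence $\Phi$ is an injective immersion and $\Phi(Z\times C_r)=\mu^{-1}(rO)$. Since $x$ and $y$ are real unit vectors in fixed orthogonal subspaces,
\[ \overline{(ax+by)}\cdot d(ax+by)=\bar a\,da+\bar b\,db, \]
so $\Phi^*\omega$ is the pullback of the area form of $Y$.

The circle $C_r$ encloses area $\tau(1-r)$, and the annulus outside it has the larger area $\tau r$. After being slit along a radius, this annulus is an open disk, so it contains a circle $C'$ enclosing area $\tau(1-r)$. By Lemma \ref{curves}, $\Phi(Z\times C_r)$ is Hamiltonian isotopic to $\Phi(Z\times C')$. The two are disjoint because $\Phi$ is injective.
\end{proof}

\end{document}
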